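\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\cK}{\mathcal K}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\one}{\mathbf 1}
\newcommand{\fdr}{\mathsf{FDR}}
\newcommand{\pow}{\mathsf{PWR}}
\newcommand{\LP}{\mathsf{LP}}
\newcommand{\KL}{\mathsf{KL}}
\newcommand{\eid}{\mathsf{ESD}_{\rm id}}
\newcommand{\ecert}{\mathsf{ESD}_{\rm cert}}
\newcommand{\emarg}{\mathsf{ESD}_{\rm marg}}
\newcommand{\eko}{\mathsf{ESD}_{\rm ko}}
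\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator*{\argmin}{argmin}

\title{Fundamental limits of false discovery rate control\\ for correlated designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which Gaussian designs admit a variable selection procedure that controls the false discovery rate (FDR) in finite samples and has power tending to one. The covariance matrix $\Sigma$ of the $p$ predictors is known and otherwise arbitrary, the sample size is $n\sim\delta p$, and a random fraction $\alpha$ of the coefficients are drawn from a smooth density. Apart from boundary values of $\alpha$, such a procedure exists if and only if three conditions hold: $\delta>\alpha$; most eigenvalues of a random principal submatrix of $\Sigma$ of size $\alpha p$ diverge; and most eigenvalues of $\Sigma^{-1}$ are $o(\sqrt p)$. A single procedure with no tuning parameter succeeds in this whole region, and it controls the FDR for every response distribution. We also find the exact criteria for the best knockoff filter and for the best procedure that tests each variable at a fixed level. The three criteria coincide for sparse graphical models, where knockoffs are therefore consistent whenever any method is. In general they are far apart. For some factor models every knockoff filter has vanishing power and no single hypothesis can be tested with nontrivial power, yet nearly all relevant variables can be selected with FDR control.
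\end{abstract}

\section{Introduction}

A list of variables selected from data should have few false entries and few omissions. Correlation among the predictors works against both aims. This paper determines how much correlation can be tolerated.

We observe $n$ independent copies of $(X,Y)\in\R^p\times\R$, stacked as $(\bX,\bY)$. The predictors satisfy $X\sim\cN(0,\Sigma)$ for a known positive definite matrix $\Sigma$, with precision matrix $P:=\Sigma^{-1}$. Variable $j$ is \emph{null} if $Y$ is independent of $X_j$ given the remaining predictors $X_{-j}$, and $\cH_0$ is the set of nulls. A procedure returns a possibly randomized set $R\subset[p]$. It is \emph{valid at level $q$} if
\[
\fdr:=\E\Big[\frac{|R\cap\cH_0|}{|R|\vee1}\Big]\le q
\]
for every conditional law of $Y$ given $X$. This is the model-X guarantee of \cite{CFJL18}.

Power is measured in the linear model, with the scaling used by Liu and Rigollet \cite{LR19}:
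\begin{equation}\label{model}
Y=X^\top\theta+\xi,\qquad \xi\sim\cN(0,n\sigma^2),\qquad n/p\to\delta\in(0,\infty).
\end{equation}
Here $\xi$ is independent of $X$, and $\cH_0$ is the complement of $S:=\supp\theta$. The coefficients $\theta_j$ are drawn independently from $(1-\alpha)\delta_0+\alpha\mu$, and
\[
\pow:=\E\Big[\frac{|R\cap S|}{|S|\vee1}\Big]
\]
is averaged over $\theta$. Thus $\pow\to1$ if and only if $\E|S\setminus R|=o(p)$. Throughout, $\alpha\in(0,1)$, $\sigma>0$ and $\mu$ are fixed. The law $\mu$ has a finite fourth moment, has $0$ in its support, and has a density with finite Fisher information. Such a density is bounded. Gaussian and Laplace laws are examples. The sequence $\Sigma=\Sigma^{(p)}$, which carries the signal-to-noise ratio, is arbitrary.

Two families of procedures dominate the literature. We call a valid procedure \emph{marginal} if also $\p[j\in R]\le q$ for every null $j$ and every law of $Y$ given $X$. This holds for any rule that only rejects hypotheses whose $p$-values are at most $q$, as the Benjamini--Hochberg rule \cite{BH95} does. A \emph{knockoff filter} \cite{BC15,CFJL18} has three steps.
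\begin{enumerate}
\item {\bf Mechanism.} Draw $\tilde\bX\in\R^{n\times p}$, independent of $\bY$ given $\bX$, such that exchanging the columns $\bX_j$ and $\tilde\bX_j$ preserves the law of $[\bX,\tilde\bX]$, for each $j$.
\item {\bf Statistic.} Compute $W\in\R^p$ from $(\bX,\tilde\bX,\bY)$ so that this exchange flips the sign of $W_j$ and fixes the other entries.
\item {\bf Selection.} Return $\{j:W_j\ge t\}$, where $t$ is the smallest nonzero $|W_i|$ such that $1+\#\{j:W_j\le-t\}\le q\,\#\{j:W_j\ge t\}$. Return $\emptyset$ if there is none.
\end{enumerate}
Every such filter is valid at level $q$.

Liu and Rigollet proposed to summarize a method by its \emph{effective signal deficiency} (ESD), a functional of $\Sigma$ that vanishes exactly when the method can have FDR near $0$ and power near $1$. They computed it for methods built on the debiased Lasso, assuming that this estimator has a Gaussian limit. Their work leads to a more basic question. For which designs does \emph{any} valid procedure succeed, and when is a knockoff filter enough?

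\medskip\noindent{\bf Our contribution.}
We answer both parts, with no eigenvalue bounds and no assumed limit, for $n<p$ as well as $n\ge p$. The main result, Theorem~\ref{main}, gives the ESD of the best valid procedure. It has two components. The first decides whether the support can be \emph{identified}, and involves only random submatrices of $\Sigma$ of the size of the support. The second decides whether a correct guess can be \emph{certified}, and it allows the eigenvalues of $P$ to grow at any rate $o(\sqrt p)$.

We then compute the ESD of the best marginal procedure and of the best knockoff filter. Both families are optimal for sparse graphical models. On the other hand, Section~\ref{sec:ex} gives factor models in which they need conditional variances larger by almost a factor $\sqrt p$ than the optimal procedure needs.

These are statistical limits. The procedures that attain them search over subsets, and we make no claim about polynomial time.

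\medskip\noindent{\bf Notation.}
We write $\|\cdot\|$ for the Euclidean norm, $\|u\|_M^2=u^\top Mu$, and $\lambda(M)$ for the vector of eigenvalues of $M$. For $D\subset[p]$, $M_{DD}$ is a principal submatrix and $A_D$ is a submatrix of columns. A \emph{random set of density $\rho$} contains each $j\in[p]$ independently with probability $\rho$. As in \cite{LR19}, for $x\in\R^p$,
\[
\|x\|_{\LP}:=\inf\{\epsilon>0:\ \#\{j:|x_j|\ge\epsilon\}\le\epsilon p\}
\]
is the L\'evy--Prokhorov distance from the empirical law of $x$ to $\delta_0$. Limits are taken as $p\to\infty$, and w.h.p.\ means with probability tending to one. Constants $c,C>0$ do not depend on $p$.

\section{Existing work}

\noindent{\sc Power of specific methods.}
The closest work is \cite{LR19}. Under the standard distributional limit of \cite{JM14}, it shows that for $\delta>1$ the debiased Lasso with an oracle threshold has ESD $\|(P_{jj})_j\|_{\LP}$. It gives a similar criterion for the debiased Lasso knockoff filter, in terms of the precision matrix of $(X,\tilde X)$. Distributional results for the debiased Lasso were later proved when the spectrum of $\Sigma$ is bounded above and below \cite{CMW23}. Sufficient conditions for the consistency of knockoffs appear in \cite{FDLL20,SJ22}, and phase diagrams for block diagonal designs in \cite{KLM24}. For independent predictors, exact power curves are computed in \cite{WBC17,WJ22}, and \cite{ALM22} proposes a valid procedure that is conjectured to be nearly optimal.

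\smallskip\noindent{\sc Limits of knockoffs.}
Spector and Janson \cite{SJ22} show that standard mechanisms can be powerless. Li and Fithian \cite{LF21} bound the power of all fixed-X knockoff filters through the leading eigenvalues and eigenvectors of the inverse Gram matrix. Our necessary condition for knockoffs is a model-X form of their obstruction. We show that for $\delta>\alpha$ there is no other obstruction.

\smallskip\noindent{\sc Support recovery.}
For i.i.d.\ Gaussian designs, the threshold $\delta=\alpha$ at high signal-to-noise ratio is known \cite{WV12,RG12}. Other random ensembles are treated by the replica method in \cite{TCVS13}. Our identification result holds for every matrix. It is related in spirit to the theorem of Rudra and Uurtamo \cite{RU10} that codes over large alphabets correct random errors almost up to their minimum distance.

\smallskip\noindent{\sc Tools.}
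Several ideas are borrowed. Confidence balls based on quadratic U-statistics appear in \cite{NvdG13}, the scale $\sqrt p$ is familiar from the detection of dense signals \cite{ITV10}, and simultaneous bounds on false discoveries are developed in \cite{GS11}. Our use of a slightly enlarged random support resembles the pinning argument of \cite{Mon08}. The lower bound for certification uses a continuous version of the random walk of Lovett and Meka \cite{LM15}.

\section{Overview of the main results}

\begin{defn}[Consistency]
A class of procedures is \emph{consistent} if for every $q\in(0,1)$ it contains a sequence of procedures, each valid at level $q$, with $\pow\to1$. The procedures may depend on $\Sigma,\alpha,\mu$ and $\sigma$.
\end{defn}

\begin{defn}[Effective signal deficiencies]
Let $T$ be a random set of density $\rho$, and let $D$ range over the nonempty subsets of $[p]$. Define
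\begin{align*}
\eid(\rho)&:=\frac1p\,\E\tr(I+\Sigma_{TT})^{-1}, &
\ecert&:=\big\|\lambda(P)/\sqrt p\,\big\|_{\LP},\\
\emarg&:=\|(P_{jj})_j\|_{\LP}, &
\eko&:=\min_{D}\max\Big\{1-\frac{|D|}p,\ \lambda_{\max}(P_{DD})\Big\}.
\end{align*}
\end{defn}

The condition $\eid(\rho)\to0$ says that all but $o(p)$ eigenvalues of $\Sigma_{TT}$ diverge. The condition $\ecert\to0$ says that all but $o(p)$ eigenvalues of $P$ are $o(\sqrt p)$.

\begin{thm}\label{main}
Let $\Sigma=\Sigma^{(p)}$ be any sequence of positive definite matrices.
\begin{enumerate}
\item[(a)] Suppose that $\delta>\alpha$, that $\ecert\to0$, and that $\eid(\rho)\to0$ for some $\rho\in(\alpha,1]$. Then for every $q\in(0,1)$ the procedure of Section~\ref{sec:gen} has $\pow\to1$. This procedure is valid at level $q$ for all $n$, $p$ and $\Sigma$, and it does not use $\alpha$, $\mu$ or $\sigma$.
\item[(b)] If the class of all procedures is consistent, then $\delta\ge\alpha$, $\ecert\to0$ and $\eid(\alpha)\to0$. This holds even if FDR control is required only in the linear models~\eqref{model}, with $\sigma$ known and $\theta\in\R^p$ arbitrary.
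\end{enumerate}
\end{thm}

By eigenvalue interlacing, $\eid(\rho)$ is nondecreasing in $\rho$. Put $\alpha^*:=\sup\{\rho\in[0,1]:\eid(\rho)\to0\}$. Our results can then be summarized as follows.

\medskip\noindent{\sc All procedures:} for $\alpha\ne\min\{\delta,\alpha^*\}$, consistency holds if and only if $\alpha<\min\{\delta,\alpha^*\}$ and $\ecert\to0$. We do not decide the boundary value of $\alpha$.

\medskip\noindent{\sc Marginal procedures:} for $\delta>\alpha$, consistency holds if and only if $\emarg\to0$ (Theorem~\ref{marg}).

\medskip\noindent{\sc Knockoff filters:} for $\delta>\alpha$, consistency holds if and only if $\eko\to0$ (Theorem~\ref{ko}).

\medskip The criteria are ordered:
\begin{equation}\label{order}
\eko\to0\ \Longrightarrow\ \emarg\to0\ \Longrightarrow\ \eid(1)\to0\ \text{ and }\ \ecert\to0 .
\end{equation}
Indeed, $\emarg\le\eko$ and $((I+\Sigma)^{-1})_{jj}\le\min\{1,P_{jj}\}$. Also, $\eid(1)$ is the average of $\lambda/(1+\lambda)$ over the eigenvalues $\lambda$ of $P$, so $\eid(1)\to0$ implies $\ecert\to0$. Section~\ref{sec:ex} shows that neither implication in~\eqref{order} can be reversed.

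\section{Results for general procedures}\label{sec:gen}

The optimal procedure estimates $\theta$ from most of the data. It uses the rest to certify that the estimated support contains few nulls.

Let $\epsilon:=\ecert+1/p$. Any larger value is also allowed in Proposition~\ref{cert} below. Let $\cV$ be the span of the eigenvectors of $P$ with eigenvalue at least $\epsilon\sqrt p$, so that $\dim\cV\le\epsilon p$, and let $Q$ be the orthogonal projection onto $\cV^\perp$. Set
\[
L:=\epsilon^{-1/4},\qquad h:=\lceil n/L\rceil,\qquad \omega:=1/(L\sqrt n).
\]
If $2h\ge n$, return $\emptyset$. Otherwise proceed as follows.
\begin{enumerate}
\item {\bf Split.} Set aside two disjoint batches $I_1,I_2$ of $h$ rows each. Let $(A,y)$ be the remaining rows of $(\bX,\bY)$, divided by $\sqrt n$.
\item {\bf Estimate.} Compute
\begin{equation}\label{est}
\hat\theta\in\argmin_{t\in\R^p}\Big\{\|y-At\|^2+\|t\|_4^4+\log\det\big(I+A_{\supp t}^\top A_{\supp t}\big)\Big\},
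\end{equation}
and let $\hat S:=\supp\hat\theta$. The objective is coercive and lower semicontinuous, so a minimizer exists.
\item {\bf Measure the residuals.} With $r_i:=Y_i-X_i^\top\hat\theta$ the residual of row $i$, compute
\begin{gather*}
g_l:=\frac1{\omega h}\sum_{i\in I_l}\sin(\omega r_i)\,QPX_i\quad(l=1,2),\\
b:=2\langle g_1,g_2\rangle+\frac{12p}{qL},\qquad
\hat c:=\frac1h\sum_{i\in I_1}\cos(\omega r_i)-\frac2{\sqrt{qh}} .
\end{gather*}
Call a set $J\subset[p]$ \emph{plausible} if $\min_{u\in\cV}\sum_{j\in J}(\hat\theta_j-u_j)^2\le4b$.
\item {\bf Release.} Return $\hat S$ if $\hat c\ge1/2$ and no plausible subset of $\hat S$ has more than $q|\hat S|/2$ elements. Otherwise return $\emptyset$.
\end{enumerate}

The guarantee for Step 2 holds for any design matrix and any noise of the right size.

\begin{prop}[Identification]\label{ident}
Let $A$ be a matrix with $p$ columns that is independent of $\theta$, and let $y=A\theta+z$ with $\|z\|^2=O_P(p)$. Suppose that $\E\tr(I+A_T^\top A_T)^{-1}=o(p)$ for an independent random set $T$ of some density $\rho>\alpha$. Then the estimator~\eqref{est} satisfies
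\[
|\hat S\triangle S|=o_P(p),\qquad\|\hat\theta-\theta\|^2=o_P(p),\qquad\|A(\hat\theta-\theta)\|^2=O_P(p).
\]
\end{prop}

The hypothesis concerns only \emph{typical} sets of columns, barely larger than $S$. Exponentially many other sets of that size may be singular. The reason is that continuous coefficients put $A\theta$ in general position within the span of $A_S$. Any set of columns that fits the data must therefore nearly contain this whole span, and the penalty picks an economical one.

\begin{prop}[Certification]\label{cert}
Let $\hat\theta$ be any estimator computed from $(A,y)$.
\begin{enumerate}
\item[(i)] For every law of $Y$ given $X$, with probability at least $1-q/2$, either $\hat c<1/2$ or $\cH_0$ is plausible. Hence Step 4 is valid at level $q$, even if $\hat S$ is replaced by an arbitrary data-dependent set.
\item[(ii)] In model~\eqref{model}, suppose that $\epsilon\to0$, $\|\hat\theta-\theta\|^2=o_P(p)$ and $\|\hat\theta-\theta\|_\Sigma^2=O_P(p)$. Then $\hat c\to1$ in probability, and the largest plausible subset of $S$ has $o_P(p)$ elements.
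\end{enumerate}
\end{prop}

The certificate never tests a single variable. When $P_{jj}\to\infty$, one can move $\theta_j$ to zero and compensate with the other coefficients at no visible cost. Doing this for a constant fraction of the variables moves $\theta$ by a distance of order $\sqrt p$. A quadratic statistic detects such a move as long as the relevant eigenvalues of $P$ are $o(\sqrt p)$.

Both steps have matching lower bounds.

\begin{prop}[Lower bound for identification]\label{lbid}
Suppose that $\delta<\alpha$ or $\eid(\alpha)\not\to0$. Then there is $c>0$ such that, along a subsequence, every procedure has $\E|R\triangle S|\ge cp$.
\end{prop}

\begin{prop}[Lower bound for certification]\label{lbcert}
Suppose that $\ecert\not\to0$. Then there are $q,c>0$ such that, along a subsequence, every procedure with $\fdr\le q$ in model~\eqref{model} for all $\theta\in\R^p$ has $\E|S\setminus R|\ge cp$.
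\end{prop}

Propositions~\ref{ident} and~\ref{cert} use only that $\mu$ has a bounded density and a finite fourth moment. Proposition~\ref{lbcert} uses no regularity of $\mu$.

\section{Results for marginal procedures and knockoff filters}\label{sec:classes}

\begin{thm}\label{marg}
Let $\delta>\alpha$. The class of marginal procedures is consistent if and only if $\emarg\to0$.
\end{thm}

So the functional that \cite{LR19} obtained for the debiased Lasso is the exact criterion for this whole class, and it remains so for $\alpha<\delta\le1$.

For $s\in\R^p$ with $0\preceq\diag(s)\preceq2\Sigma$, the \emph{Gaussian mechanism with parameter $s$} makes the rows of $[\bX,\tilde\bX]$ independent centered Gaussian vectors with covariance
\begin{equation}\label{ext}
\underline\Sigma=\begin{bmatrix}\Sigma&\Sigma-\diag(s)\\ \Sigma-\diag(s)&\Sigma\end{bmatrix}.
\end{equation}
Fix $\rho$ with $\alpha<\rho<\min\{\delta,1\}$. Among all sets of $\lfloor\rho p\rfloor$ columns of $[\bX,\tilde\bX]$, take those that give the smallest least squares residual for $\bY$. Let $\hat t\in\R^{2p}$ be the average of their minimum norm solutions. The \emph{best subset statistic} is $W_j=|\hat t_j|-|\hat t_{j+p}|$. The averaging ensures the sign flip property when there are ties.

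\begin{thm}\label{ko}
Let $\delta>\alpha$. The class of knockoff filters, with arbitrary mechanisms and statistics, is consistent if and only if $\eko\to0$. Moreover, the best subset statistic has $\pow\to1$ at every level $q$ under any Gaussian mechanism with
\begin{equation}\label{goods}
0\preceq\diag(s)\preceq\Sigma\qquad\text{and}\qquad\frac1p\sum_{j=1}^p\frac1{1+s_j}\to0 ,
\end{equation}
and such a mechanism exists whenever $\eko\to0$.
\end{thm}

Minimizing $\sum_j(1+s_j)^{-1}$ under the constraint in~\eqref{goods} is a convex program. Its solution is therefore a mechanism that succeeds whenever any knockoff mechanism does.

\section{Sparse graphical models and conditional independence knockoffs}\label{sec:sparse}

The conditional independence knockoff of \cite{LR19} has $s_j=1/P_{jj}$, and it exists when the graph of $P$ is a forest. Up to a factor of two in $s$, it is optimal for consistency among all valid procedures.

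\begin{thm}\label{sparse}
Let $\delta>\alpha$, and suppose that $P$ has $O(p)$ nonzero entries. The following are equivalent:
\begin{enumerate}
\item[(i)] the class of all procedures is consistent;
\item[(ii)] $\emarg\to0$;
\item[(iii)] the class of knockoff filters is consistent.
\end{enumerate}
If they hold and the graph of $P$ is a forest, then $s_j=1/(2P_{jj})$ satisfies~\eqref{goods}.
\end{thm}

\section{Examples}\label{sec:ex}

Consider first a model with many strong factors and weak idiosyncratic noise:
\[
\Sigma=\frac{M_p}m\Lambda^\top\Lambda+p^{-\gamma}I .
\]
Here $M_p\to\infty$ arbitrarily slowly, $\gamma\in\R$, and $\Lambda\in\R^{m\times p}$ is a fixed realization of a matrix with i.i.d.\ $\cN(0,1)$ entries, with $m/p\to\beta\in(0,1)$.

\begin{prop}\label{factor}
Let $\delta>\alpha$ and $\alpha\ne\beta$. For almost every sequence $\Lambda$ the following hold.
\begin{enumerate}
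\item[(i)] Knockoff filters are consistent if and only if $\gamma<0$. The same holds for marginal procedures.
\item[(ii)] For $\gamma\ge0$, the class of all procedures is consistent if and only if $\alpha<\beta$ and $\gamma<1/2$.
\item[(iii)] For $\gamma>0$ and fixed $q\in(0,1)$, every knockoff filter has $\pow\to0$, and every marginal procedure has $\limsup\pow\le q$.
\end{enumerate}
\end{prop}

Thus for $0<\gamma<1/2$ and $\alpha<\beta$, both standard families have trivial power while the procedure of Section~\ref{sec:gen} has power tending to one.

Next take $P=p^{-1/2}(I+\one\one^\top)$, an equicorrelated example of the kind studied in \cite{LF21}. Then $P_{jj}\to0$ but $\lambda_{\max}(P_{DD})\ge|D|/\sqrt p$. For $\delta>\alpha$, marginal procedures are consistent and knockoff filters are not.

Finally, Theorem~\ref{main}(a) fails if $\mu$ is allowed to be a point mass. Let $\mu=\delta_1$ and $P=p^{-1}I+\one\one^\top$, so that $\eid(1)\to0$ and $\ecert\to0$. The vector $\theta-\one$ vanishes on $S$, and the Kullback--Leibler divergence between the data laws at $\theta$ and $\theta-\one$ is at most $1/(2\sigma^2)$. A procedure with $\pow\to1$ therefore has FDR bounded away from zero at $\theta-\one$ for typical $\theta$.

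\appendix

\section{Proof of Proposition~\ref{ident}}\label{app:ident}

Let $K\ge1$ bound the density of $\mu$. We use the standard estimate for the volume of a ball: if $V\in\R^d$ has density at most $K'$, then
\begin{equation}\label{ball}
\p[\|V\|^2\le x]\le K'(2\pi e\,x/d)^{d/2}.
\end{equation}
Put $H:=I+A^\top A$ and $f(D):=\log\det H_{DD}$, with $f(\emptyset)=0$. For $j\notin D$ define
\[
v_j(D):=\min\{\|u\|_H^2:\ u_j=1,\ \supp u\subset D\cup\{j\}\}.
\]
Then $v_j(D)\ge1$, and $v_j(D)$ is nonincreasing in $D$. By the Schur complement formula, $\log v_j(D)=f(D\cup\{j\})-f(D)$, so $f$ is nondecreasing. By the same formula, $1/v_j(D)$ is the $j$th diagonal entry of the inverse of the submatrix of $H$ on $D\cup\{j\}$. Hence, for an independent random set $T$ of density $\rho$,
\begin{equation}\label{trace}
\E\tr(H_{TT})^{-1}=\rho\sum_{j=1}^p\E\frac1{v_j(T\setminus\{j\})}.
\end{equation}
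We realize $T$ as $S\cup B$, where $B$ is an independent random set of density $\nu:=(\rho-\alpha)/(1-\alpha)$. Write $\Delta:=\hat\theta-\theta$.

\medskip\noindent{\bf Step 1: a set that fits the signal nearly spans its support.}
Condition on $(A,S)$. Fix $D\subset[p]$ and let $J=S\setminus D$. Then
\[
\min_{\supp t\subset D}\|\theta-t\|_H^2=\theta_J^\top M\theta_J,
\]
where $M=H_{JJ}-H_{JD}(H_{DD})^{-1}H_{DJ}$ satisfies $\log\det M=f(S\cup D)-f(D)$. Suppose that $d:=|J|\ge1$. The vector $M^{1/2}\theta_J$ has density at most $K^d(\det M)^{-1/2}$, and $(p/d)^d\le e^p$. So~\eqref{ball} gives, for every integer $r\ge1$,
\[
\p[\theta_J^\top M\theta_J\le rp]\le(C_0r)^{p/2}(\det M)^{-1/2},\qquad C_0:=2\pi e^2K^2 .
\]
This is at most $(4r)^{-p}$ when $\det M>(16C_0r^3)^p$. Take a union bound over $D$ and $r$. W.h.p., for all $D$ and all $r\ge1$,
\begin{equation}\label{span}
\min_{\supp t\subset D}\|\theta-t\|_H^2\le rp\quad\Longrightarrow\quad f(S\cup D)-f(D)\le p\log(16C_0r^3).
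\end{equation}
The case $J=\emptyset$ is trivial.

\medskip\noindent{\bf Step 2: consequences of optimality.}
Comparing the objective~\eqref{est} at $\hat\theta$ and $\theta$ gives
\[
\|z-A\Delta\|^2+\|\hat\theta\|_4^4+f(\hat S)\le\|z\|^2+\|\theta\|_4^4+f(S).
\]
We have $\|A\Delta\|^2\le2\|z-A\Delta\|^2+2\|z\|^2$ and $\|\Delta\|^2\le2p+\|\hat\theta\|_4^4+\|\theta\|_4^4$. Therefore
\begin{equation}\label{basic}
0\le\|\Delta\|_H^2+\|\hat\theta\|_4^4\le O_P(p)+2\big(f(S)-f(\hat S)\big).
\end{equation}
Apply~\eqref{span} with $D=\hat S$ and $r=\lfloor\|\Delta\|_H^2/p\rfloor+1$. Since $f(S)\le f(S\cup\hat S)$, inequality~\eqref{basic} yields $r\le O_P(1)+6\log r$. Thus $r=O_P(1)$, and $f(S\cup\hat S)-f(\hat S)=O_P(p)$. Inequality~\eqref{basic} also shows that $f(\hat S)-f(S)\le O_P(p)$. Altogether,
\begin{equation}\label{apriori}
\|\Delta\|_H^2=O_P(p),\qquad\|\Delta\|_4^4=O_P(p),\qquad f(S\cup\hat S)-f(S)=O_P(p).
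\end{equation}
In particular $\|A\Delta\|^2=O_P(p)$.

\medskip\noindent{\bf Step 3: few false inclusions.}
Fix $(A,S)$ and a set $D$ disjoint from $S$. Add the elements of $D\cap B$ to $S$ one at a time. By the monotonicity of $f$ and $v_j$,
\[
f(S\cup D)-f(S)\ge f(S\cup(D\cap B))-f(S)\ge\sum_{j\in D\cap B}\log v_j\big((S\cup B)\setminus\{j\}\big).
\]
Now average over $B$. The event $j\in B$ is independent of $B\setminus\{j\}$, so
\begin{equation}\label{modular}
f(S\cup D)-f(S)\ge\nu\sum_{j\in D}w_j,\qquad w_j:=\E_B\log v_j\big((S\cup B)\setminus\{j\}\big)\ge0 .
\end{equation}
The weights depend only on $(A,S)$, and~\eqref{modular} holds for all such $D$ at once. By Jensen's inequality and~\eqref{trace}, $\sum_je^{-w_j}=o_P(p)$. Take $D=\hat S\setminus S$. For every fixed $a>0$,
\[
|\hat S\setminus S|\le\#\{j:w_j\le a\}+\frac1a\sum_{j\in\hat S\setminus S}w_j\le e^a\sum_je^{-w_j}+\frac{f(S\cup\hat S)-f(S)}{a\nu}.
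\]
Using~\eqref{apriori} and letting $a\to\infty$, we get $|\hat S\setminus S|=o_P(p)$.

\medskip\noindent{\bf Step 4: the coefficients.}
Choose a deterministic $\eta=\eta_p\to0$ with $|\hat S\setminus S|\le\eta p$ w.h.p. For a constant $C$, let
\[
\cK:=\{u\in\R^p:\ \|u\|_H^2\le Cp,\ |\supp u\setminus T|\le\eta p\}.
\]
This set depends only on $(A,T)$, on which we condition. Let $g\sim\cN(0,I_p)$, and let $F=T\cup D$ with $|D|\le\eta p$. The supremum of $\langle g,u\rangle$ over $u\in\cK$ supported on $F$ is $\sqrt{Cp}\,\|(H_{FF})^{-1/2}g_F\|$. Since $H\succeq I$, the norm is a $1$-Lipschitz function of $g$, and interlacing gives $\tr(H_{FF})^{-1}\le\tr(H_{TT})^{-1}+\eta p$. There are $N=e^{o(p)}$ choices of $D$. By Gaussian concentration,
\begin{equation}\label{width}
\E_g\sup_{u\in\cK}\langle g,u\rangle\le\sqrt{Cp}\Big(\sqrt{\tr(H_{TT})^{-1}+\eta p}+\sqrt{2\log N}\Big)=o_P(p).
\end{equation}
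Given $(A,T)$, each $j\in T$ lies outside $S$ independently with probability $1-\alpha/\rho$. Symmetrization, the contraction principle and the comparison of Rademacher with Gaussian averages \cite[Chapters 4 and 6]{LT91} give
\[
\E\Big[\sup_{u\in\cK}\Big\{\Big(1-\frac\alpha\rho\Big)\|u_T\|_1-\|u_{T\setminus S}\|_1\Big\}\,\Big|\,A,T\Big]\le\sqrt{2\pi}\,\E_g\sup_{u\in\cK}\langle g,u\rangle .
\]
The supremum on the left is nonnegative, so it is $o_P(p)$ by~\eqref{width}. By~\eqref{apriori}, the limiting probability that $\Delta\in\cK$ is as close to one as we wish when $C$ is large. Moreover $\|\Delta_{S^c}\|_1\le|\hat S\setminus S|^{1/2}\|\Delta\|=o_P(p)$. It follows that $\|\Delta_T\|_1=o_P(p)$, and then $\|\Delta\|_1=o_P(p)$. H\"older's inequality and~\eqref{apriori} give
\[
\|\Delta\|^2\le\|\Delta\|_1^{2/3}\|\Delta\|_4^{4/3}=o_P(p).
\]
Finally, $|S\setminus\hat S|\le\#\{j\in S:|\theta_j|\le a\}+\|\Delta\|^2/a^2$ for every $a>0$. Letting $a\downarrow0$ shows that $|S\setminus\hat S|=o_P(p)$. \qed

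\section{Proof of Proposition~\ref{cert}}

\noindent{\bf Part (i).}
Condition on $(A,y)$. For a fresh pair $(X,Y)$ put $r=Y-X^\top\hat\theta$ and
\[
m:=\omega^{-1}\E[\sin(\omega r)PX],\qquad c_0:=\E\cos(\omega r).
\]
These exist for every response law. Given $X_{-j}$, the variable $X_j$ is Gaussian with variance $1/P_{jj}$, and $(PX)_j=P_{jj}(X_j-\E[X_j\mid X_{-j}])$. If $j$ is null, $X_j$ has the same conditional law given $(X_{-j},Y)$. Gaussian integration by parts in $X_j$, with $(X_{-j},Y)$ fixed, gives
\begin{equation}\label{stein}
m_j=-c_0\hat\theta_j\qquad\text{for all }j\in\cH_0 .
\end{equation}

The vectors $g_1,g_2$ are independent with mean $Qm$. Their common covariance satisfies
\[
\Gamma\preceq\frac{QPQ}{\omega^2h}\preceq\epsilon L^3\sqrt p\;I=\kappa I,\qquad\kappa:=\sqrt p/L .
\]
So $U:=\langle g_1,g_2\rangle$ has mean $x:=\|Qm\|^2$ and variance
\begin{equation}\label{varU}
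\var U=\tr\Gamma^2+2\|Qm\|_\Gamma^2\le p\kappa^2+2\kappa x .
\end{equation}
By Chebyshev's inequality, with probability at least $1-q/4$,
\[
x-U\le2\kappa\sqrt{p/q}+2\sqrt{2\kappa x/q}\le2\kappa\sqrt{p/q}+\frac x2+\frac{4\kappa}q .
\]
This implies $x\le2U+12\kappa\sqrt p/q=b$. Chebyshev's inequality also gives $c_0\ge\hat c$ with probability at least $1-q/4$.

Suppose that both events hold and that $\hat c\ge1/2$. The vector $u:=-(I-Q)m/c_0$ lies in $\cV$. By~\eqref{stein}, $\hat\theta_j-u_j=-(Qm)_j/c_0$ for $j\in\cH_0$. Hence
\[
\sum_{j\in\cH_0}(\hat\theta_j-u_j)^2\le x/c_0^2\le4b,
\]
and $\cH_0$ is plausible. Subsets of plausible sets are plausible. So, outside an event of probability $q/2$, the set returned by Step 4 has false discovery proportion at most $q/2$. Thus $\fdr\le q$.

\medskip\noindent{\bf Part (ii).}
Condition also on $\theta$, and let $\Delta=\hat\theta-\theta$. Now $r=\xi-X^\top\Delta$, so integration by parts gives $m=-c_0\Delta$, where
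\[
c_0=\exp\big(-\omega^2(n\sigma^2+\|\Delta\|_\Sigma^2)/2\big).
\]
Since $L\to\infty$, we have $c_0\to1$ in probability. Since $L\le p^{1/4}$, we have $h\to\infty$, and so $\hat c\to1$ in probability. Also $x\le\|\Delta\|^2=o_P(p)$, and~\eqref{varU} gives $b=o_P(p)$. Consequently, for each fixed $a>0$, w.h.p.\ every plausible set $J$ satisfies
\begin{equation}\label{near}
\min_{u\in\cV}\|\theta_J-u_J\|\le2\sqrt{|b|}+\|\Delta\|\le a\sqrt p .
\end{equation}

Fix $\eta>0$, and let $d=\lceil\eta p\rceil$ and $d'=\lceil d/2\rceil$. It remains to show that, for small $a$, w.h.p.\ no $J\subset S$ of size $d$ satisfies $\min_{u\in\cV}\|\theta_J-u_J\|\le a\sqrt p$. Condition on $S$ only, and fix such a $J$. For large $p$ we have $\dim\cV\le d/2$. There is then a $d'\times d$ matrix $O$ with orthonormal rows such that $Ou_J=0$ for all $u\in\cV$.

By the Cauchy--Binet formula, the squared $d'\times d'$ minors of $O$ sum to one. Some minor therefore has absolute value at least $2^{-d/2}$. Conditioning on the coordinates of $\theta_J$ outside this minor shows that $O\theta_J$ has density at most $2^{d/2}K^{d'}$. By~\eqref{ball},
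\[
\p\Big[\min_{u\in\cV}\|\theta_J-u_J\|\le a\sqrt p\Big]\le\p[\|O\theta_J\|^2\le a^2p]\le2^{d/2}\big(4\pi eK^2a^2/\eta\big)^{d'/2}.
\]
For small $a$ this is at most $4^{-p}$. A union bound over $J$, together with~\eqref{near}, completes the proof. \qed

\section{Proof of Proposition~\ref{lbid}}

Use the notation of Appendix~\ref{app:ident} with $H=I+\bX^\top\bX/n$. Since $\bX$ has rank at most $n$, we have $\tr(H_{SS})^{-1}\ge|S|-n$. Since $M\mapsto\tr M^{-1}$ is convex, we also have $\E\tr(H_{SS})^{-1}\ge p\,\eid(\alpha)$. Under either hypothesis there is thus $c_1>0$ with $\E\tr(H_{SS})^{-1}\ge c_1p$ along a subsequence. By~\eqref{trace} and $v_j\ge1$, the events $\cE_j:=\{v_j(S\setminus\{j\})\le2/c_1\}$ satisfy $\sum_j\p[\cE_j]\ge c_1p/2$.

Fix $j$, condition on $\bX$ and $S':=S\setminus\{j\}$, and suppose that $\cE_j$ holds. There is a vector $u$ supported on $S'\cup\{j\}$ with $u_j=1$ and $\|u\|_H^2\le2/c_1$. Let $\Q_t$ be the conditional law of $\bY$ given $\theta_j=t$, and let $\boldsymbol\xi$ be the noise vector. When $\theta_j=t$,
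\[
\bY=\bX_{S'}(\theta_{S'}-tu_{S'})+(\boldsymbol\xi+t\bX u).
\]
Thus $\Q_t$ and $\Q_0$ are the images, under one map, of the laws of $(\theta_{S'}-tu_{S'},\boldsymbol\xi+t\bX u)$ and $(\theta_{S'},\boldsymbol\xi)$.

Shifting a density with Fisher information $\mathcal I$ by $a$ moves its square root by at most $|a|\sqrt{\mathcal I}/2$ in $L^2$. This Hellinger distance dominates total variation, and its square is subadditive over products. Therefore
\[
\mathsf{TV}(\Q_t,\Q_0)^2\le\frac{t^2}4\Big(\mathcal I(\mu)\|u\|^2+\frac{\|\bX u\|^2}{n\sigma^2}\Big)\le\frac14
\]
for $|t|\le t_0$, where $t_0>0$ is a constant. For such $t$, every procedure has $\Q_0[j\in R]+\Q_t[j\notin R]\ge1/2$. Since $\theta_j$ is independent of $(\bX,S')$,
\[
\p[j\in R\triangle S]\ge\tfrac12\min\{1-\alpha,\ \alpha\mu([-t_0,t_0])\}\,\p[\cE_j].
\]
The minimum is positive because $0\in\supp\mu$. Summing over $j$ proves the claim. \qed

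\section{Proof of Proposition~\ref{lbcert}}

We perturb $\theta$ at random so that a constant fraction of its support becomes null, while the law of the data barely changes.

Along a subsequence, for some fixed $\epsilon>0$, at least $\epsilon p$ eigenvalues of $P$ are at least $\epsilon\sqrt p$. Let $\cV$ be the span of their eigenvectors and $\Pi$ the projection onto $\cV$. Then
\begin{equation}\label{weak}
\|\Sigma u\|\le\frac{\|u\|}{\epsilon\sqrt p}\qquad\text{for all }u\in\cV.
\end{equation}
Choose $M>0$ with $\mu([-M,M])\ge1/2$. Let $J:=\{j\in S:|\theta_j|\le M\}$ and $\kappa:=\alpha\epsilon/8$. The sum $\sum_{j\in J}\Pi_{jj}$ has mean at least $4\kappa p$ and variance at most $p$. So w.h.p.\ it is at least $2\kappa p$. Fix any $\theta$ with this property. All bounds below are uniform over such $\theta$.

\medskip\noindent{\bf The perturbation.}
Let $(B_t)$ be a standard Brownian motion in $\R^p$, and define $\Delta_0=0$ and $d\Delta_t=\Pi_t\,dB_t$. Here $\Pi_t$ is the projection onto $\{u\in\cV:u_j=0\text{ for all }j\in F_t\}$, and $F_t$ is the set of $j\in J$ for which $\theta_j+\Delta_{s,j}=0$ at some time $s\le t$. The projection changes at most $p$ times, so the process is well defined. The vector $\theta+\Delta_t$ vanishes on $F_t$.

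For $j\in J$, the continuous martingale $\theta_j+\Delta_{t,j}$ starts in $[-M,M]$ and never changes sign. Its quadratic variation at time $\tau$ is $V_j=\int_0^\tau(\Pi_t)_{jj}\,dt\le\tau$. By the Dambis--Dubins--Schwarz theorem and the reflection principle, $\p[V_j>x]\le M/\sqrt x$. Hence $\E V_j\le2M\sqrt\tau$.

On the other hand, $\Pi-\Pi_t$ is a projection of rank at most $|F_t|$, so $\sum_{j\in J}V_j\ge\tau(2\kappa p-|F_\tau|)$. Choose $\tau:=(2M/\kappa)^2$, and write $\Delta=\Delta_\tau$ and $F=F_\tau$. Comparing the two bounds gives
\begin{equation}\label{frozen}
\E|F|\ge2\kappa p-2Mp/\sqrt\tau=\kappa p .
\end{equation}
Since $\Pi_t\preceq I$, the exponential martingale gives
\begin{equation}\label{subg}
\E e^{\langle u,\Delta\rangle}\le e^{\tau\|u\|^2/2}\qquad\text{for all }u\in\R^p.
\end{equation}
Integrating over $u\sim\cN(0,I/(2\tau))$ yields $\E e^{\|\Delta\|^2/(4\tau)}\le2^{p/2}$. So $\cE:=\{\|\Delta\|^2\le4\tau p\}$ has probability $1-o(1)$.

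\medskip\noindent{\bf The likelihood ratio.}
Let $\ell_\Delta$ be the likelihood ratio of $(\bX,\bY)$ at $\theta+\Delta$ against $\theta$, and put $\bar\ell:=\E_\Delta[\ell_\Delta\one_\cE]$. Let $\Delta,\Delta'$ be two perturbations that both satisfy $\cE$, and set
\[
a=\frac{\|\Delta\|_\Sigma^2}{n\sigma^2},\qquad a'=\frac{\|\Delta'\|_\Sigma^2}{n\sigma^2},\qquad w=\frac{\Delta^\top\Sigma\Delta'}{n\sigma^2}.
\]
All three are $O(p^{-1/2})$ by~\eqref{weak}. Integrating first over the noise and then over $X$,
\[
\E_\theta[\ell_\Delta\ell_{\Delta'}]=\Big(\E\exp\frac{(X^\top\Delta)(X^\top\Delta')}{n\sigma^2}\Big)^n=\big((1-w)^2-aa'\big)^{-n/2}\le Ce^{nw}.
\]
Now take $\Delta$ and $\Delta'$ independent, and apply~\eqref{subg} with $u=\Sigma\Delta'/\sigma^2$. By~\eqref{weak}, $\|u\|^2\le4\tau/(\epsilon^2\sigma^4)$. Hence $\E_\theta\bar\ell^2\le C_1$ for a constant $C_1$.

\medskip\noindent{\bf Conclusion.}
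At $\theta+\Delta$, every element of $F$ is null. Since $F\subset S=\supp\theta$, the false discovery proportion is at least $(|F|-|S\setminus R|)/p$. Average the FDR guarantee over $\Delta$ on $\cE$. By~\eqref{frozen} and the Cauchy--Schwarz inequality,
\[
q\ge\frac{\E[|F|\one_\cE]}p-\frac{\E_\theta[\bar\ell\,|S\setminus R|]}p\ge\kappa-o(1)-\Big(C_1\frac{\E_\theta|S\setminus R|}p\Big)^{1/2}.
\]
For $q=\kappa/2$ this gives $\E_\theta|S\setminus R|\ge(\kappa^2/(4C_1)-o(1))p$. Averaging over $\theta$ proves the claim. \qed

\section{Proof of Theorem~\ref{main}}\label{app:main}

\noindent{\bf Part (a).}
Validity is Proposition~\ref{cert}(i). Since $\epsilon\to0$, the matrix $A$ has $n_1=(1-o(1))n$ rows. By the monotonicity of $\eid$ we may assume that $\alpha<\rho<\rho'<\delta$ for some $\rho'$.

An $n_1\times d$ standard Gaussian matrix with $d\le n_1$ has smallest singular value at least $\sqrt{n_1}-\sqrt d-t$, with probability at least $1-e^{-t^2/2}$ \cite[Theorem II.13]{DS01}. Apply this to $A_D(\Sigma_{DD})^{-1/2}$. There is $c\in(0,1)$ such that, for large $p$ and each fixed $D$ with $|D|\le\rho'p$,
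\begin{equation}\label{re}
\p[A_D^\top A_D\succeq c\,\Sigma_{DD}]\ge1-e^{-cp}.
\end{equation}
Taking $D=T$ gives $\E\tr(I+A_T^\top A_T)^{-1}\le c^{-1}p\,\eid(\rho)+o(p)=o(p)$. So Proposition~\ref{ident} applies.

For a small constant $\eta>0$, a union bound shows that w.h.p.\ the event in~\eqref{re} holds for all $D\supset S$ with $|D\setminus S|\le\eta p$. The set $S\cup\hat S$ is w.h.p.\ of this form, and then
\[
\|\hat\theta-\theta\|_\Sigma^2\le c^{-1}\|A(\hat\theta-\theta)\|^2=O_P(p).
\]
Now Proposition~\ref{cert}(ii) applies. Since $|\hat S\triangle S|=o_P(p)$, the largest plausible subset of $\hat S$ has $o_P(p)$ elements, while $|\hat S|=\alpha p+o_P(p)$. So $\hat S$ is returned w.h.p., and $\pow\to1$.

\medskip\noindent{\bf Part (b).}
Proposition~\ref{lbcert} shows that $\ecert\to0$ is necessary. FDR control at level $q$ implies $\E|R\setminus S|\le qp$. So Proposition~\ref{lbid}, used with $q=c/2$, shows that $\delta\ge\alpha$ and $\eid(\alpha)\to0$ are necessary. \qed

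\section{Proofs in Section~\ref{sec:classes}}

We use the following consequence of data processing. For two laws $\p,\Q$ and an event $\cE$,
\begin{equation}\label{dp}
\p[\cE]\log\frac1{\Q[\cE]}\le\KL(\p\,\|\,\Q)+\log2 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{marg}]
\emph{Necessity.} Variable $j$ is null at $\theta':=\theta-\theta_jPe_j/P_{jj}$, and
\begin{equation}\label{onekl}
\KL(\p_\theta\,\|\,\p_{\theta'})=\frac{\|\theta-\theta'\|_\Sigma^2}{2\sigma^2}=\frac{\theta_j^2}{2\sigma^2P_{jj}} .
\end{equation}
If $\emarg\not\to0$, then along a subsequence $P_{jj}\ge\eta$ for at least $\eta p$ indices, with $\eta>0$ fixed. Choose $M$ with $\mu([-M,M])\ge1/2$. By~\eqref{dp}, for a small enough $q$, a marginal procedure has $\p_\theta[j\in R]\le1/2$ at each such index with $|\theta_j|\le M$. Hence $\E|S\setminus R|\ge\alpha\eta p/4$.

\emph{Sufficiency.} By~\eqref{order}, the hypotheses of Theorem~\ref{main}(a) hold. Run Steps 1--3 with $\epsilon=\ecert+\emarg+1/p$. The conclusions of Appendix~\ref{app:main} are unchanged. We add the distilled conditional randomization test of \cite{LKJR22}. Define vectors indexed by $i\in I_1$, and a statistic, by
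\[
Z_i^{(j)}=\frac{(PX_i)_j}{\sqrt{P_{jj}}},\qquad r_i^{(j)}=r_i+\frac{\hat\theta_jZ_i^{(j)}}{\sqrt{P_{jj}}},\qquad t_j=\frac{\langle Z^{(j)},r^{(j)}\rangle}{\|r^{(j)}\|},
\]
with $0/0=0$. Given $\hat\theta$, the vector $r^{(j)}$ depends only on the responses and on the predictors other than the $j$th. If $j$ is null, it is independent of $Z^{(j)}\sim\cN(0,I_h)$. So $\p[|t_j|>z_q]\le q$, where $z_q$ is the $1-q/2$ normal quantile. Apply Step 4 to $R_0:=\{j\in\hat S:|t_j|>z_q\}$. The resulting procedure is valid by Proposition~\ref{cert}(i), and it is marginal.

In model~\eqref{model}, condition on $(\theta,\hat\theta)$. Then $r^{(j)}=a_jZ^{(j)}+\zeta$ with $a_j=\theta_j/\sqrt{P_{jj}}$. The vector $\zeta$ is independent of $Z^{(j)}$, and its entries are i.i.d.\ centered Gaussians with variance at most $v^2:=n\sigma^2+\|\hat\theta-\theta\|_\Sigma^2=O_P(p)$. Thus
\[
|t_j|\ge(1-o_P(1))\frac{\sqrt h\,|a_j|}{|a_j|+v}-O_P(1).
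\]
All but $\epsilon p$ indices have $P_{jj}<\epsilon$. For these, $ha_j^2/v^2\ge\epsilon^{-3/4}\theta_j^2\,n/v^2$, which diverges in probability given $j\in S$, uniformly in $j$. Also $h\to\infty$. Hence $|S\setminus R_0|=o_P(p)$, and Step 4 returns $R_0$ w.h.p.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ko}]
For $D\subset[p]$ and $a>0$,
\begin{equation}\label{dual}
\diag(\one_D)\preceq a\Sigma\quad\Longleftrightarrow\quad\lambda_{\max}(P_{DD})\le a,
\end{equation}
since both say that $\Sigma^{-1/2}\diag(\one_D)$ has operator norm at most $\sqrt a$.

\emph{Necessity.} For any mechanism put $s_j:=\E\|\bX_j-\tilde\bX_j\|^2/(2n)$. By exchangeability, the second moment matrix of a uniformly chosen row of $[\bX,\tilde\bX]$ has the form~\eqref{ext}. It is positive semidefinite, so $\diag(s)\preceq2\Sigma$.

Let $\p_\theta$ be the law of $(\bX,\tilde\bX,\bY)$, and let $\p_\theta^J$ be this law after the columns in $J$ are exchanged with their knockoffs. The two laws have the same design marginal, so
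\begin{equation}\label{swapkl}
\KL(\p_\theta\,\|\,\p_\theta^J)=\frac{\E\|\sum_{j\in J}\theta_j(\bX_j-\tilde\bX_j)\|^2}{2n\sigma^2}=\frac1{\sigma^2}\sum_{j\in J}\theta_j^2s_j .
\end{equation}
By the sign flip property, $\p_\theta^{\{j\}}[W_j>0]\le\p_\theta[W_j\le0]$. The Bretagnolle--Huber inequality $\p[\cE^c]+\Q[\cE]\ge\frac12e^{-\KL(\p\|\Q)}$ now gives
\[
\p_\theta[j\notin R]\ge\p_\theta[W_j\le0]\ge\tfrac14e^{-\theta_j^2s_j/\sigma^2}.
\]
If $\pow\to1$, it follows that for each $\eta>0$ the set $D=\{j:s_j\ge1/\eta\}$ has $p-o(p)$ elements. By~\eqref{dual}, $\lambda_{\max}(P_{DD})\le2\eta$. Hence $\eko\to0$.

\emph{Sufficiency.} If $\eko\to0$ and $D$ attains the minimum in its definition, then $s=\one_D/\lambda_{\max}(P_{DD})$ satisfies~\eqref{goods}, by~\eqref{dual}.

Now let $s$ be any sequence satisfying~\eqref{goods}. Since $\Sigma-\diag(s)\succeq0$, we have $\underline\Sigma\succeq\diag(s,s)$. Write $Z=[\bX,\tilde\bX]$, $\underline\theta=(\theta,0)$ and $k=\lfloor\rho p\rfloor$. By \cite[Proposition A.3]{HMT11}, the smallest singular value of an $n\times(k+1)$ standard Gaussian matrix is at most $a\sqrt n$ with probability at most $(ena/(n-k))^{n-k}$. For a small constant $a$ and large $p$, this is below $8^{-p}$.

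Apply this bound, after whitening, to the span of $\underline\theta$ and any $k$ coordinate vectors. There are at most $4^p$ such spans. So w.h.p.
\[
\|Z(t-\underline\theta)\|\ge a\sqrt n\,\|t-\underline\theta\|_{\underline\Sigma}\qquad\text{for all $t$ with at most $k$ nonzero entries.}
\]
W.h.p.\ $|S|\le k$, and then every best subset solution $t$ satisfies $\|Z(t-\underline\theta)\|\le2\|\boldsymbol\xi\|=O_P(n)$. By convexity, the resulting bound on $\|t-\underline\theta\|_{\underline\Sigma}$ holds for their average. Therefore
\[
\sum_js_j\big[(\hat t_j-\theta_j)^2+\hat t_{j+p}^2\big]\le\|\hat t-\underline\theta\|_{\underline\Sigma}^2=O_P(p).
\]
By~\eqref{goods}, for each fixed $\eta>0$, all but $o_P(p)$ indices satisfy $\big|W_j-|\theta_j|\big|<\eta$. Thus
\[
\#\{j:W_j\le-\eta\}=o_P(p),\qquad\#\{j\in S:W_j\ge\eta\}\ge\#\{j:|\theta_j|\ge2\eta\}-o_P(p).
\]
For small $\eta$ the second count is of order $p$, so w.h.p.\ the filter selects every $j$ with $W_j\ge\eta$. Letting $\eta\downarrow0$ gives $\pow\to1$.
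\end{proof}

\section{Proofs in Sections~\ref{sec:sparse} and~\ref{sec:ex}}

\begin{proof}[Proof of Theorem~\ref{sparse}]
Let $P$ have at most $Cp$ nonzero entries. Clearly (iii) implies (i).

Suppose that (ii) fails. Along a subsequence, at least $\eta p$ indices have $P_{jj}\ge\eta$, with $\eta>0$ fixed. At least half of them have at most $d:=2C/\eta$ nonzero entries in their column. Among these, choose greedily a set $J$ such that $P_{JJ}$ is diagonal and $|J|\ge\eta p/(2d)$. The set $J_S:=\{j\in J:\supp(Pe_j)\subset S\}$ has expected size at least $\alpha^d|J|$.

Each vector $u=\sum_{j\in J_S}a_jPe_j$ is supported on $S$, and it has $u_j=a_jP_{jj}$ for $j\in J_S$. Hence
\[
\|u\|_\Sigma^2=\sum_{j\in J_S}a_j^2P_{jj}\le\|u\|^2/\eta .
\]
So $\Sigma_{SS}$ has at least $|J_S|$ eigenvalues that are at most $1/\eta$, and $\eid(\alpha)\not\to0$. By Theorem~\ref{main}(b), (i) fails.

Suppose that (ii) holds, and fix $\eta>0$. Let $D$ consist of the indices with $P_{jj}<\eta$ whose column has at most $\eta^{-1/2}$ nonzero entries. For large $p$, $|D^c|\le(\eta+C\sqrt\eta)p$. The entries of $P_{DD}$ are at most $\eta$ in absolute value, so $\lambda_{\max}(P_{DD})\le\sqrt\eta$. Thus $\eko\to0$, and (iii) follows from Theorem~\ref{ko}.

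A forest is bipartite, so $2\diag((P_{jj})_j)-P$ is conjugate to $P$ by a diagonal sign matrix. It is therefore positive semidefinite, as shown in \cite{LR19}. Inverting this inequality gives $\diag(s)\preceq\Sigma$ for $s_j=1/(2P_{jj})$. The limit in~\eqref{goods} follows from (ii).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{factor}]
Let $\Pi$ be the projection onto $\ker\Lambda$, which has rank $p-m$. Then $p^\gamma\Pi\preceq P\preceq p^\gamma I$. Each $\Pi_{jj}$ has the $\mathrm{Beta}(\frac{p-m}2,\frac m2)$ law, so $\min_j\Pi_{jj}\to1-\beta$ almost surely. Hence $\eko\to0$ for $\gamma<0$, and $\emarg\not\to0$ for $\gamma\ge0$. This proves (i).

The same bounds show that $\ecert\to0$ if and only if $\gamma<1/2$. If $\rho<\beta$, then as in~\eqref{re}, $\Lambda_T^\top\Lambda_T\succeq cmI$ outside an event of exponentially small probability over $(\Lambda,T)$. By Markov's inequality and the Borel--Cantelli lemma, $\eid(\rho)\to0$ almost surely. If $\alpha>\beta$ and $\gamma\ge0$, then $\Sigma_{SS}$ has at least $|S|-m$ eigenvalues that are at most $1$, so $\eid(\alpha)\not\to0$. Theorem~\ref{main} gives (ii).

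Let $\gamma>0$, so that $\min_jP_{jj}\to\infty$. The claim for marginal procedures follows from~\eqref{onekl} and Pinsker's inequality.

For any knockoff mechanism, $\diag(s)\preceq2\Sigma$ and~\eqref{dual} give $s_j\le2/P_{jj}$, so $\max_js_j\to0$. Let $\Q$ be the average of $\p_\theta^J$ over all $J\subset[p]$. By~\eqref{swapkl} and convexity, $\KL(\p_\theta\|\Q)\le\|\theta\|^2\max_js_j/\sigma^2=o_P(p)$. Under $\Q$, the signs of the nonzero $W_j$ are independent and fair given $|W|$.

Fix $\eta>0$. If $|R|\ge\eta p$, then some set $\{j:|W_j|\ge t\}$ with $t>0$ has at least $\eta p$ elements, and a fraction at least $1/(1+q)>1/2$ of them have $W_j>0$. By Hoeffding's inequality this has $\Q$-probability at most $pe^{-cp}$. Inequality~\eqref{dp} gives $\p[|R|\ge\eta p]\to0$. Hence $\pow\to0$.
\end{proof}

\end{document}
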